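\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathbb K}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathbb M}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Determinantal representations]{A polynomial-time algorithm for determinantal representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
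We give a polynomial-time algorithm that recovers a generic $r\times r$ matrix of linear forms from black-box access to its determinant. Five variables suffice for every $r$, whereas earlier polynomial-time algorithms needed $r^2$ variables. The algorithm cuts a rank-drop locus of constant codimension down to finitely many points, and then diagonalizes a pencil. It extends to entries of higher degree, and to symmetric matrices in four or more variables. As a consequence, a general form of degree at least three in at least four variables is determined by its Hessian determinant. This answers a question of Ciliberto and Ottaviani.
\end{abstract}
\maketitle

\section{Introduction}
Let $T\in\K^n\otimes\K^r\otimes\K^r$ be a tensor with slices $A_1,\dots,A_n$. Its contraction with $x\in\K^n$ is the matrix $A(x)=x_1A_1+\dots+x_nA_n$. If $f=\det A$ is nonzero, then the \emph{contraction variety} of $T$, in the terminology of Blomenhofer and Lovitz \cite{BL}, is
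\[
X_T=\{x\in\K^n\mid f(x)=0\}.
\]
Going from $T$ to $f$ is easy. This paper is about the way back: given $f$, find a matrix of linear forms with determinant $f$. The answer can only be unique up to \emph{equivalence}, where $A$ is equivalent to $PAQ$ and to $PA^TQ$ for $P,Q\in\GL_r(\K)$. In algebraic complexity this is the reconstruction problem for symbolic determinants, or the problem of finding an affine projection of the determinant \cite{Kay}.

Blomenhofer and Lovitz decompose tensors of low Chow rank by looking at where contractions lose rank. In their setting this locus is a union of hyperplanes. They cut it with a line, solve the resulting eigenvalue problem, and sort the eigenvectors into groups. They also suggest that the method should extend to arrangements of constant codimension.

For a general tensor, $X_T$ is irreducible, and a line shows us nothing but a list of eigenvalues. We therefore look at $f$ itself, regarded as a symmetric tensor of order $r$. Contracting $f$ with $r-1$ copies of $x$ gives its gradient, up to a scalar. This contraction loses rank on
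\[
\operatorname{Sing}X_T=\{x\in\K^n\mid \operatorname{rank}A(x)\le r-2\}.
\]
This locus is not an arrangement, but its codimension is $4$ for all $n$ and $r$. So it meets a general $\PP^4$ in polynomially many points, which an eigenvalue computation finds. We show that these points determine the multiplication of $r\times r$ matrices, up to the order of the factors, on an explicit space of forms. A second eigenvalue computation, followed by a grouping step as in \cite{BL}, then produces $A$.

\subsubsection*{Organization and overview of results}
Throughout, $\K$ is an algebraically closed field of characteristic different from $2$ and $3$, and $r\ge2$. Section~\ref{sec:linear} proves the main theorem.

\begin{theorem}\label{thm:main}
Let $n\ge5$, and let $A$ be a generic $r\times r$ matrix of linear forms in $n$ variables. Every $r\times r$ matrix of linear forms with determinant $\det A$ is equivalent to $A$. Such a matrix can be computed from black-box access to $\det A$ in randomized time $\operatorname{poly}(n,r)$.
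\end{theorem}

The genericity condition is explicit (Definition~\ref{def:nodal}). If the coefficients of $A$ are drawn independently and uniformly from a finite set $\Sigma\subset\K$, it holds with probability at least $1-r^{\mathcal O(1)}/|\Sigma|$. By homogenizing, the theorem also covers matrices of affine forms in four or more variables. The number five cannot be lowered in the uniqueness statement, since a general cubic surface has $36$ inequivalent representations \cite{Bea}. We leave open whether some representation can be found efficiently when $n=4$.

Section~\ref{sec:higher} treats entries of higher degree. Section~\ref{sec:sym} treats symmetric matrices, for which four variables suffice, and deduces the following. We write $H_F$ for the matrix of second partial derivatives of a form $F$.

\begin{theorem}\label{thm:hessian}
Let $n\ge4$ and $d\ge3$, and let $F\in\C[x_1,\dots,x_n]$ be a general form of degree $d$. If $G$ is a form of degree $d$ and $\det H_G$ is a nonzero multiple of $\det H_F$, then $G$ is a multiple of $F$. In other words, the Hessian map $[F]\mapsto[\det H_F]$ is birational onto its image.
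\end{theorem}

\subsubsection*{Model of computation}
We count field operations, evaluations of the black box, random choices from a large finite set, and calls to an oracle for the roots of a univariate polynomial. Up to polynomial factors, this oracle plays the role of the diagonalization oracle in \cite{BL}. Remark~\ref{rem:bits} discusses inputs over $\mathbb Q$ and over finite fields.

\subsubsection*{Related work}
The closest earlier result is due to Kayal \cite{Kay}. He recovers $A$ over $\C$ when its entries are linearly independent, which forces $n\ge r^2$. Garg, Gupta, Kayal and Saha \cite{GGKS} extend this to finite fields and to $\mathbb Q$. The same restriction on the number of variables appears in the average-case algorithms of Kayal, Nair and Saha \cite{KNS} for matrix products. Bhargava, Garg, Kayal and Saha \cite{BGKS} learn sums of generic determinants, using still more variables. Recently, Aravind et al.\ \cite{ACGGRS} gave a worst-case algorithm for determinants in which each variable has a coefficient matrix of rank one. To our knowledge, no polynomial-time algorithm was known for generic matrices with $5\le n\ll r^2$.

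On the geometric side, we refer to Beauville \cite{Bea} for the classical theory. Reichstein and Vistoli \cite{RV} showed that a general determinantal hypersurface in at least four variables has finitely many representations. Several of our ingredients are classical. Building a representation from its cofactors goes back to Dixon \cite{Dix}. The link between symmetric representations of a surface and its nodes was developed by Catanese \cite{Cat}. We use the resolutions of Gulliksen and Neg\aa rd \cite{GN} and J\'ozefiak \cite{Joz}, and the last step of the algorithm is a Peirce decomposition \cite{Jac}. What we add is the computation of the matrix product from the nodes (Propositions~\ref{prop:lift} and~\ref{prop:jordan}), and the resulting algorithm.

Ciliberto and Ottaviani \cite{CO} asked when the Hessian map is birational onto its image. They proved this for binary forms of degree at least $5$ and for cubic surfaces, and they proved generic finiteness for $n\ge3$ and $d\ge3$. Ternary forms were treated in \cite{CO2,Beo}. Theorem~\ref{thm:hessian} covers all cases with more than three variables.

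\subsubsection*{Applications}
Symbolic determinants simulate algebraic branching programs with polynomial overhead, so Theorem~\ref{thm:main} is an average-case learning algorithm for a universal model. Aaronson \cite{Aar} proposed determinants of random affine matrices as pseudorandom polynomials; see also the discussion in \cite{Kay}. Their singularities, exploited already by von zur Gathen \cite{vzG}, distinguish them from random polynomials. Theorem~\ref{thm:main} shows that, over large fields, the hidden matrix itself can be recovered. It does not apply to the very special matrices that arise from simulating branching programs, and it gives no lower bounds.

\section{Determinantal representations with linear entries}\label{sec:linear}

The first part of the argument is also needed in Sections~\ref{sec:higher} and~\ref{sec:sym}, so we give it in slightly greater generality. Let
\[
(\M,\kappa)=(\Mat_r,4)\qquad\text{or}\qquad(\M,\kappa)=(\Sym_r,3),
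\]
where $\Sym_r$ denotes the symmetric matrices. In both cases the form $\tr(YY')$ is nondegenerate on $\M$, and the matrices of corank at least $2$ have codimension $\kappa$. Let $A$ be a matrix of type $\M$ whose entries are forms of degree $e\ge1$. Theorem~\ref{thm:main} is the case $\M=\Mat_r$, $e=1$.

Until further notice, $A$ has exactly $\kappa+1$ variables. We put $S=\K[x_1,\dots,x_{\kappa+1}]$ and $f=\det A$. A point of $\PP^\kappa$ is \emph{singular} if $f$ and its partial derivatives vanish there. It is a \emph{node} if, in addition, the $\kappa\times\kappa$ Hessian matrix of $f$ in an affine chart is invertible. Nodes are isolated among the singular points.

\begin{definition}\label{def:nodal}
The matrix $A$ is \emph{nodal} if every singular point is a node and $A$ has corank at least $2$ at every singular point. A matrix in $n>\kappa+1$ variables is nodal if it becomes nodal on setting $x_{\kappa+2}=\dots=x_n=0$.
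\end{definition}

Let $I_A\subset S$ be the ideal generated by the entries of the adjugate $\adj A$. Suppose that $A(p)$ has corank $c\ge1$, and work in an affine chart around $p$. After constant row and column operations, which we perform symmetrically if $\M=\Sym_r$, we have
\[
A=\begin{pmatrix}A_{11}&A_{12}\\A_{21}&A_{22}\end{pmatrix},\qquad
A(p)=\begin{pmatrix}0&0\\0&I_{r-c}\end{pmatrix}.
\]
The Schur complement $R=A_{11}-A_{12}A_{22}^{-1}A_{21}$ is a $c\times c$ matrix that vanishes at $p$. Its differential at $p$ is $dR_p=(dA_{11})_p$, and $f=u\det R$ with $u(p)\neq0$.

\begin{lemma}\label{lem:local}
If $c=1$, then $p$ is singular if and only if $dR_p=0$. If $c\ge3$, then $p$ is singular and is not a node. If $c=2$, then $p$ is singular, and it is a node if and only if $dR_p$ maps $\K^\kappa$ bijectively onto the $2\times2$ matrices of type $\M$. In that case $I_A$ generates the maximal ideal of the local ring at $p$.
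\end{lemma}
\begin{proof}
The function $\det R$ vanishes to order at least $c$, which gives the claims for $c\ne2$. For $c=2$, the quadratic term of $f$ is $u(p)\det\circ\, dR_p$. The determinant is a nondegenerate quadratic form on the $\kappa$-dimensional space of $2\times 2$ matrices of type $\M$. So the quadratic term is nondegenerate exactly when $dR_p$ is bijective. Locally $A$ reduces to $\diag(R,A_{22})$ by invertible row and column operations. Hence $I_A$ is generated by the entries of $R$, and these are then local coordinates.
\end{proof}

\begin{prop}\label{prop:generic}
There is a nonzero polynomial of degree $(re)^{\mathcal O(1)}$ in the coefficients of $A$ whose nonvanishing implies that $A$ is nodal.
\end{prop}
\begin{proof}
Let $V$ be the space of coefficients, and fix one of the $\kappa+1$ standard charts $\K^\kappa$. Let $\mathcal B\subset V\times\K^\kappa$ be the set of pairs $(A,p)$ such that $p$ is a singular point that violates Definition~\ref{def:nodal}. For fixed $p$, the value and the first derivatives of $A$ at $p$ can be prescribed freely. By Lemma~\ref{lem:local}, there are three ways to lie in $\mathcal B$:
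\begin{itemize}
\item $c=1$ and $dR_p=0$, which has codimension $1+\kappa$;
\item $c=2$ and $dR_p$ is not bijective, which has codimension $\kappa+1$;
\item $c\ge3$, which has codimension $9$ if $\kappa=4$, and $6$ if $\kappa=3$.
\end{itemize}
Thus $\dim\mathcal B<\dim V$.

Next, $\mathcal B$ is the union of the closed set $\{f=\nabla f=\det\nabla^2f=0\}$ and the open part of $\{f=\nabla f=0\}$ on which $c=1$. So its closure is a union of components of two varieties, each defined by at most $\kappa+2$ equations of degree at most $\kappa r(e+1)$. By B\'ezout's inequality \cite{Hei}, these components have total degree $(re)^{\mathcal O(1)}$. Their projection to $V$ is not dense, so it lies in a hypersurface of at most that degree. Take the union of these hypersurfaces over the charts.
\end{proof}

The probability bound stated after Theorem~\ref{thm:main} follows by the Schwartz--Zippel lemma. For $Y\in\M\otimes S$, we now write
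\[
g_Y=\tr(\adj(A)\,Y).
\]
The forms $g_Y$ with $Y\in\M$ constant span the same space as the entries of $\adj A$. We need the following consequence of the known free resolutions of $S/I_A$.

\begin{theorem}[Gulliksen--Neg\aa rd \cite{GN} for $\Mat_r$, J\'ozefiak \cite{Joz} for $\Sym_r$]\label{thm:res}
Suppose that $I_A$ has codimension $\kappa$. Then $S/I_A$ is Cohen--Macaulay. The kernel of the map $\M\otimes S\to S$, $Y\mapsto g_Y$, is generated by matrices whose entries are constant linear combinations of the entries of $A$.
\end{theorem}

In particular, under this hypothesis,
\begin{equation}\label{eq:nosyz}
g_Y\neq0\quad\text{for every nonzero $Y$ of type $\M$ with entries of degree less than $e$.}
\end{equation}
The hypothesis holds as soon as $I_A$ has finitely many zeros in $\PP^\kappa$. Indeed, the codimension is never larger than $\kappa$, because the affine zero set of $I_A$ contains the origin and is the preimage of a subvariety of $\M$ of codimension $\kappa$.

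\begin{prop}\label{prop:W}
Let $A$ be nodal, let $Z\subset\PP^\kappa$ be its set of nodes, and let $W$ be the space of forms of degree $(r-1)e$ that vanish on $Z$.
\begin{enumerate}[(a)]
\item The map $Y\mapsto g_Y$ is a linear bijection $\M\to W$. No nonzero form of degree less than $(r-1)e$ vanishes on $Z$.
\item If $B$ is a matrix of type $\M$ with entries of degree $e$ and $\det B=\det A$, then $B$ is nodal.
\end{enumerate}
\end{prop}
\begin{proof}
By Lemma~\ref{lem:local}, $I_A$ defines the reduced finite scheme $Z$. By Theorem~\ref{thm:res}, $S/I_A$ is Cohen--Macaulay of dimension one, so $I_A$ is saturated. Hence $I_A$ is the full vanishing ideal of $Z$. It is generated in degree $(r-1)e$, and \eqref{eq:nosyz} gives injectivity. This proves (a).

For (b), let $Z'$ be the set of points where $B$ has corank at least $2$. These points are singular for $f$, so $Z'\subseteq Z$ and they are all nodes. The argument just given shows that $I_B$ is the vanishing ideal of $Z'$, whence $I_B\supseteq I_A$. Both ideals are generated by $\dim\M$ linearly independent forms of the same degree. So they are equal, and $Z'=Z$.
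\end{proof}

The space $W$ can be computed from $f$, and it is a copy of $\M$. However, we do not yet know which form corresponds to which matrix. To find out, we perturb $A$ by a constant matrix $Y\in\M$ and write
\[
\det(A+\eps Y)=f+\eps f_1+\eps^2f_2+\eps^3f_3+\cdots.
\]
Here $f_1=g_Y$, and $f_k$ is a form of degree $(r-k)e$, or zero if $k>r$. The nodes survive this perturbation, and that forces the higher terms.

\begin{prop}\label{prop:lift}
Let $A$ be nodal and $p\in Z$. In a standard affine chart containing $p$, let $H=\nabla^2f(p)$ and $\xi=-H^{-1}\nabla f_1(p)$. Then
\begin{align}
f_2(p)&=\tfrac12H(\xi,\xi),\label{eq:f2}\\
f_3(p)&=-\nabla f_2(p)\cdot\xi-\tfrac12\nabla^2f_1(p)(\xi,\xi)-\tfrac16\nabla^3f(p)(\xi,\xi,\xi).\label{eq:f3}
\end{align}
Consequently, $f_2$ and $f_3$ can be computed from $f$, $Z$ and $g_Y$ by linear algebra.
\end{prop}
\begin{proof}
Let $R(x,\eps)$ be the $2\times2$ Schur complement of $A(x)+\eps Y$, formed with the same blocks as before. By Lemma~\ref{lem:local}, its differential in $x$ at $(p,0)$ is bijective. The formal implicit function theorem gives a power series $p(\eps)=p+\eps\zeta+\eps^2\eta+\cdots$ with $R(p(\eps),\eps)=0$. The function $\Phi(x,\eps)=\det(A(x)+\eps Y)$ is a unit times $\det R$, and $\det R$ is quadratic in the entries of $R$. Therefore
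\[
\Phi(p(\eps),\eps)=0\qquad\text{and}\qquad\nabla_x\Phi(p(\eps),\eps)=0.
\]
The coefficient of $\eps$ in the second identity is $H\zeta+\nabla f_1(p)=0$, so $\zeta=\xi$. Since $\nabla f(p)=0$, the coefficients of $\eps^2$ and $\eps^3$ in the first identity are
\begin{align*}
0&=f_2+\nabla f_1\cdot\xi+\tfrac12H(\xi,\xi),\\
0&=f_3+\nabla f_2\cdot\xi+\tfrac12\nabla^2f_1(\xi,\xi)+\tfrac16\nabla^3f(\xi,\xi,\xi)+(\nabla f_1+H\xi)\cdot\eta,
\end{align*}
with everything evaluated at $p$. Substituting $\nabla f_1=-H\xi$ gives \eqref{eq:f2} and \eqref{eq:f3}.

The forms $f_2$ and $f_3$ have degree less than $(r-1)e$. By Proposition~\ref{prop:W}(a), they are determined by their values on $Z$. So we interpolate $f_2$ from \eqref{eq:f2}, and then $f_3$ from \eqref{eq:f3}.
\end{proof}

Choose a vector $o$ with $f(o)\ne0$, and divide $f$ by $f(o)$. We may then assume that $A(o)=I$. To arrange this, replace $A$ by $A(o)^{-1}A$, or in the symmetric case by a suitable $P^TAP$. From now on we identify $Y\in\M$ with $g_Y\in W$, keeping in mind that the algorithm sees only $g_Y$.

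\begin{prop}\label{prop:jordan}
The bilinear form $\tr(YY')$ and the Jordan product $Y\circ Y'=\frac12(YY'+Y'Y)$ on $W$ can be computed from $f$, $Z$ and $o$.
\end{prop}
\begin{proof}
Since $A(o)=I$, the number $\sigma_k=f_k(o)$ is the $k$-th elementary symmetric function of the eigenvalues of $Y$. Proposition~\ref{prop:lift} computes $\sigma_1,\sigma_2,\sigma_3$ from $g_Y$. Newton's identities give
\[
\tr Y^2=\sigma_1^2-2\sigma_2,\qquad \tr Y^3=\sigma_1^3-3\sigma_1\sigma_2+3\sigma_3.
\]
Polarizing these two forms yields $\tr(YY')$ and $\tr((Y\circ Y')Y'')$. As the trace form is nondegenerate, they determine $Y\circ Y'$.
\end{proof}

We now specialize to $\M=\Mat_r$ and look for the matrix units $E_{ij}$ inside $W$. Call a map $\theta\colon\Mat_r\to\Mat_r$ a \emph{symmetry} if it is a conjugation, possibly followed by transposition. Symmetries preserve the trace, the Jordan product and the identity matrix. They also satisfy
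\[
\tr\bigl(\adj(\theta A)\,\theta Y\bigr)=\tr\bigl(\adj(A)\,Y\bigr).
\]
So we are free to change the identification of $W$ with $\Mat_r$ by a symmetry. This only replaces $A$ by the equivalent matrix $\theta A$.

\begin{prop}\label{prop:units}
Given the trace form and the Jordan product on $W$, one can compute elements of $W$ that, after a symmetry, are the matrix units $E_{ij}$.
\end{prop}
\begin{proof}
Sample $C\in W$ at random. Its powers are Jordan powers, so we can compute its minimal polynomial $\mu$. With high probability $\mu$ has $r$ distinct roots, and we resample otherwise. These roots are the eigenvalues of the pencil $C-\lambda I$. Pick two of them, $\lambda_1$ and $\lambda_2$. For $i=1,2$, evaluating the polynomial $\mu(t)/\bigl((t-\lambda_i)\mu'(\lambda_i)\bigr)$ at $C$ gives a spectral projector. After a conjugation $C$ is diagonal, and the two projectors are $E_{11}$ and $E_{22}$.

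The operator $Y\mapsto E_{11}\circ Y$ has the eigenspaces
\[
W_1=\langle E_{11}\rangle,\qquad W_{1/2}=\langle E_{1j},E_{j1}\mid j\ge2\rangle,\qquad W_0=\langle E_{ij}\mid i,j\ge2\rangle.
\]
We must sort $W_{1/2}$ into a row and a column. Its intersection with the $\frac12$-eigenspace of $Y\mapsto E_{22}\circ Y$ is the plane $\langle E_{12},E_{21}\rangle$. On this plane, $\tr(aE_{12}+bE_{21})^2=2ab$ vanishes on exactly two lines. Let $u$ and $v$ span them. After a transposition if necessary, $u\in\langle E_{12}\rangle$ and $v\in\langle E_{21}\rangle$. For $i,j\ge2$ we have $E_{ij}\circ E_{12}=\frac12\delta_{i2}E_{1j}$ and $E_{ij}\circ E_{21}=\frac12\delta_{j2}E_{i1}$. Hence
\[
W_0\circ u=\langle E_{12},\dots,E_{1r}\rangle,\qquad W_0\circ v=\langle E_{21},\dots,E_{r1}\rangle.
\]
Choose a basis $u_2,\dots,u_r$ of the first space. Let $v_2,\dots,v_r$ be the basis of the second space that is dual to it under the trace form. After conjugation by a matrix $\diag(1,P)$, we have $u_j=E_{1j}$ and $v_j=E_{j1}$. The remaining units are $E_{ij}=2\,v_i\circ u_j-\delta_{ij}E_{11}$ for $i,j\ge2$.
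\end{proof}

Finally, let $e=1$, and allow $A=\sum_{i=1}^nx_iA_i$ to have $n\ge5$ variables. A bar denotes restriction to $x_6=\dots=x_n=0$, and everything above is applied to $\bar A$. By Jacobi's formula,
\begin{equation}\label{eq:jacobi}
\overline{\partial f/\partial x_i}=\tr(\adj(\bar A)\,A_i)=g_{A_i}\qquad(i=1,\dots,n).
\end{equation}
Thus the entries of $A_i$ are the coordinates of a known form in the basis of Proposition~\ref{prop:units}. The next theorem collects the steps.

\begin{theorem}\label{thm:algo}
Let $A$ be a nodal $r\times r$ matrix of linear forms in $n\ge5$ variables, and let $f=\det A$. The following algorithm outputs a matrix that is equivalent to $A$ and has determinant $f$.
\begin{enumerate}
\item Choose $o\in\K^5$ with $\gamma=\bar f(o)\ne0$, and replace $f$ by $f/\gamma$. Interpolate $\bar f$ and the forms $\overline{\partial f/\partial x_i}$.
\item Compute the singular points $Z\subset\PP^4$ of $\bar f$.
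\item Compute the space $W$ of forms of degree $r-1$ that vanish on $Z$.
\item Compute the trace form and the Jordan product on $W$ by Propositions~\ref{prop:lift} and~\ref{prop:jordan}.
\item Compute matrix units $E_{jk}\in W$ by Proposition~\ref{prop:units}.
\item Solve $\overline{\partial f/\partial x_i}=\sum_{j,k}(A_i')_{jk}E_{jk}$ for the matrices $A_i'$.
\item Output $\sum_ix_iA_i'$, with its first row multiplied by $\gamma$.
\end{enumerate}
\end{theorem}

If $B$ is another matrix of linear forms with $\det B=f$, then $B$ is nodal by Proposition~\ref{prop:W}(b). A run of the algorithm depends only on $f$ and on its random choices, so its output is equivalent to both $A$ and $B$. This proves the uniqueness statement of Theorem~\ref{thm:main}.

\subsection{Runtime}
Step (1) interpolates $n+1$ polynomials of degree at most $r$ in at most six variables. It uses $nr^{\mathcal O(1)}$ evaluations.

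For Step (2) we use Lazard's algorithm \cite{Laz}. Given a bounded number of forms of degree at most $D$ in a bounded number of variables, with finitely many common projective zeros, it finds these zeros in time $D^{\mathcal O(1)}$. It does so by linear algebra on a Macaulay matrix, followed by an eigenvalue computation. By B\'ezout's inequality, $|Z|=r^{\mathcal O(1)}$.

Step (3) is a linear system of size $r^{\mathcal O(1)}$. Step (4) evaluates a quadratic and a cubic form on $W$ at $\mathcal O(r^6)$ elements, and each evaluation solves two such systems. Step (5) is linear algebra in dimension $r^2$, together with root finding for one polynomial of degree $r$ and one of degree $2$. Step (6) solves $n$ linear systems. The total is $\operatorname{poly}(n,r)$, and together with Proposition~\ref{prop:generic} this completes the proof of Theorem~\ref{thm:main}.

\begin{remark}\label{rem:bits}
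Suppose that $A$ is defined over a field $k$ which is either $\mathbb Q$ or a finite field of characteristic at least $5$ and sufficiently large size $r^{\mathcal O(1)}$. Each node is defined over an extension of degree at most $|Z|$. Expanding in a basis of that extension turns the conditions at this node into $k$-linear equations. So Steps (2)--(4) treat one Galois orbit at a time and return data over $k$. The rest of the algorithm takes place in $k(\lambda_1,\lambda_2)$, over which both isotropic lines are defined. Only a bounded number of rounds of linear algebra and univariate factorization are involved. The algorithm therefore has polynomial bit complexity, and its output is defined over an extension of $k$ of degree at most $r(r-1)$.
\end{remark}

\section{Determinantal representations with entries of higher degree}\label{sec:higher}

When $e>1$, the only step that changes is \eqref{eq:jacobi}. Let $A$ be a nodal matrix of type $\M$ in $n\ge\kappa+1$ variables, with entries of degree $e$. Write $z=(x_{\kappa+2},\dots,x_n)$ and
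\[
A=\bar A+\sum_{1\le|\alpha|\le e}z^\alpha A_\alpha,
\]
where $\bar A$ and the $A_\alpha$ have entries in $S$. The entries of $A_\alpha$ have degree $e-|\alpha|$.

\begin{lemma}\label{lem:extend}
The matrix $A$ is determined by $f=\det A$ and the map $\M\to W$, $Y\mapsto g_Y=\tr(\adj(\bar A)Y)$. For fixed $e$, it can be computed from these in time $\operatorname{poly}(n,r)$.
\end{lemma}
\begin{proof}
The map $Y\mapsto g_Y$ determines $\adj\bar A$, since the trace form is nondegenerate. Then $\bar A$ is the unique solution of the linear system $\bar A\adj\bar A=\bar fI$.

We find the $A_\alpha$ by induction on $|\alpha|$. The coefficient of $z^\alpha$ in $f$ equals
\[
\tr(\adj(\bar A)A_\alpha)+h_\alpha,
\]
where $h_\alpha$ is the coefficient of $z^\alpha$ in $\det\bigl(\bar A+\sum_{1\le|\beta|<|\alpha|}z^\beta A_\beta\bigr)$. By induction $h_\alpha$ is known, so we obtain a linear system for $A_\alpha$. Its solution is unique by \eqref{eq:nosyz}, because $A_\alpha$ has entries of degree less than $e$.

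There are at most $n^e$ multi-indices $\alpha$, and each involves at most $e$ of the variables $z$. So all the required coefficients are found by interpolation in a bounded number of variables.
\end{proof}

\begin{theorem}\label{thm:higher}
Let $n\ge5$, and let $A$ be a nodal $r\times r$ matrix of forms of degree $e$ in $n$ variables, for instance a generic one. Every $r\times r$ matrix of forms of degree $e$ with determinant $\det A$ is equivalent to $A$. For fixed $e$, such a matrix can be computed from black-box access to $\det A$ in randomized time $\operatorname{poly}(n,r)$.
\end{theorem}
\begin{proof}
Run Steps (1)--(5) of Theorem~\ref{thm:algo}, with forms of degree $(r-1)e$ in Step (3). They produce the map $Y\mapsto g_Y$ for a matrix equivalent to $A$. Lemma~\ref{lem:extend} recovers this matrix, and we rescale it as in Step (7). Uniqueness follows from Proposition~\ref{prop:W}(b), as before.
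\end{proof}

\section{Symmetric determinantal representations}\label{sec:sym}

Let $\M=\Sym_r$ and $\kappa=3$. We call $A$ and $P^TAP$ \emph{congruent} for $P\in\GL_r(\K)$. All the results above were proved for symmetric matrices as well, except for Proposition~\ref{prop:units} and the algorithms that use it. Its replacement is simpler, as there are no rows and columns to tell apart.

\begin{prop}\label{prop:symunits}
Given the trace form and the Jordan product on $W\cong\Sym_r$, one can compute elements of $W$ that, after conjugation by an orthogonal matrix, are the matrices $E_{ii}$ and $E_{ij}+E_{ji}$.
\end{prop}
\begin{proof}
Sample $C\in W$ with $r$ distinct eigenvalues. Its eigenvectors are pairwise orthogonal and form a basis, so none of them is isotropic. Hence $C$ is diagonalized by an orthogonal matrix, and we may take one of its spectral projectors to be $E_{11}$.

The $\frac12$-eigenspace of $Y\mapsto E_{11}\circ Y$ is spanned by the matrices $E_{1j}+E_{j1}$ with $j\ge2$. They are orthonormal for the form $\frac12\tr(YY')$. Compute any orthonormal basis $u_2,\dots,u_r$ of this space. After conjugation by $\diag(1,P)$ with $P$ orthogonal, we have $u_j=E_{1j}+E_{j1}$. Then $E_{ij}+E_{ji}=2(u_i\circ u_j-\delta_{ij}E_{11})$ for $i,j\ge2$.
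\end{proof}

\begin{theorem}\label{thm:sym}
Let $n\ge4$, and let $A$ be a nodal symmetric $r\times r$ matrix of forms of degree $e$ in $n$ variables, for instance a generic one. Every symmetric $r\times r$ matrix of forms of degree $e$ with determinant $\det A$ is congruent to $A$. For fixed $e$, such a matrix can be computed from black-box access to $\det A$ in randomized time $\operatorname{poly}(n,r)$.
\end{theorem}
\begin{proof}
Follow the proof of Theorem~\ref{thm:higher}, with $\PP^3$ in place of $\PP^4$ and Proposition~\ref{prop:symunits} in place of Proposition~\ref{prop:units}. The normalization $A(o)=I$ and the orthogonal conjugations are congruences. At the end, multiply both the first row and the first column by $\sqrt\gamma$.
\end{proof}

\subsection{Recovering a form from its Hessian}
Let $\K=\C$, $n\ge4$ and $d\ge3$, and let $F$ be a form of degree $d$ in $n$ variables. The matrix $H_F$ is symmetric of size $r=n$, with entries of degree $e=d-2$. Up to a scalar, it is the contraction of $F$ with $d-2$ copies of $x$. Hessian matrices are not generic among symmetric matrices, so Proposition~\ref{prop:generic} does not apply to them.

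\begin{lemma}\label{lem:hessnodal}
For general $F$, the matrix $H_F$ is nodal and $\det H_F$ is irreducible.
\end{lemma}
\begin{proof}
For every $p\ne0$, the linear map $F\mapsto H_F(p)$ is onto $\Sym_n$. Indeed, after a change of coordinates $p=(1,0,\dots,0)$, and the monomials $x_1^{d-2}x_ix_j$ map to nonzero multiples of the matrices $E_{ij}+E_{ji}$. So $(F,p)\mapsto H_F(p)$ is a submersion, where $p$ ranges over the nonzero vectors of the subspace $\C^4\subseteq\C^n$.

By generic smoothness, for general $F$ the map $p\mapsto H_F(p)$ on $\C^4\setminus\{0\}$ is transverse to the locus of matrices of corank $c$, for every $c$. In the notation of Lemma~\ref{lem:local}, this says that $(dA_{11})_p$ is onto $\Sym_c$. By Euler's formula this differential vanishes in the radial direction, so $dR_p$ is already surjective on the three-dimensional chart. Thus $c\le2$, the points with $c=1$ are not singular, and the points with $c=2$ are nodes. Hence $H_F$ is nodal.

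If $\det H_F$ were a product of two nonconstant forms, their common zeros in $\PP^3$ would contain a curve of singular points. This is impossible, since nodes are isolated.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hessian}]
Let $F$ be as in Lemma~\ref{lem:hessnodal}, and rescale $G$ so that $\det H_G=\det H_F$. By Theorem~\ref{thm:sym}, $H_G=P^TH_FP$ for a constant invertible matrix $P$. Differentiating in the direction $w$ gives
\[
\nabla^3G(x)(w,y,z)=\nabla^3F(x)(w,Py,Pz).
\]
The left side is symmetric in $w$ and $y$. Take $z=P^{-1}x$ and apply Euler's formula. Since $d\ge3$, we find that $H_F(x)(w,Py)$ is symmetric in $w$ and $y$. That is,
\[
H_F(x)P=P^TH_F(x)\qquad\text{for all }x.
\]
Let $\lambda$ be an eigenvalue of $P$, put $N=P-\lambda I$, and let $m=\dim\ker N\ge1$. Then $N^TH_F(x)=H_F(x)N$. So every matrix $H_F(x)$ maps $\ker N$ into $\ker N^T$, which also has dimension $m$. If $m<n$, then $H_F$ is block triangular in suitable constant bases, and $\det H_F$ is reducible. This contradicts Lemma~\ref{lem:hessnodal}. Therefore $P=\lambda I$ and $H_G=\lambda^2H_F$, which gives $G=\lambda^2F$. Finally, a generically injective rational map in characteristic zero is birational onto its image.
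\end{proof}

\end{document}
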